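\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rad}{\operatorname{radius}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Torus counting without mixing]{Torus counting without mixing}
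\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards, Lee and Oh found the asymptotic number and distribution of the small tori in an admissible torus packing invariant under a Zariski-dense self-joining of a convex-cocompact Kleinian group. We give a short proof of their theorem, in every dimension and for every positive linear form, which uses no mixing, symbolic coding or spectral theory. The rescaled counting measures of the packing are exactly invariant under the group, and they all assign the same integral to one compactly supported function. This identity bounds the measures. Lebesgue differentiation shows that each of their limits is a multiple of a single measure, and the same identity determines the multiple.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short and self-contained proof of the counting theorem of Edwards, Lee and Oh \cite{ELO} for torus packings. That theorem extends a result on circle packings, which we recall first.

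\subsection*{Circle counting}
Let $\Ga<\PSL_2(\CC)$ be a Zariski-dense convex-cocompact subgroup with limit set $\La_\Ga\subset\hat\CC$ and critical exponent $\delta_\Ga$. Consider a family of circles made of finitely many $\Ga$-orbits. It is \emph{locally finite} if no sequence of distinct members converges to a circle. For such a family, Oh and Shah \cite{OS} showed that the number of circles of radius at least $s$ meeting a bounded region $E$ with algebraic boundary is asymptotic, as $s\to0$, to a constant times $s^{-\delta_\Ga}\mathcal H^{\delta_\Ga}(E\cap\La_\Ga)$. Their work also covers groups with cusps, and was preceded by the Apollonian count of \cite{KO}. Circles have been counted by means of mixing (\cite{OS}, \cite{PP}), transfer operators (\cite{PU}, following \cite{La}), and the spectrum of the Laplacian (\cite{KL}, \cite{Ed}).

\subsection*{Torus counting}
Let $d\ge1$ and let $\rho_1=\mathrm{id},\rho_2,\dots,\rho_d$ be faithful convex-cocompact representations of $\Ga$ in $\PSL_2(\CC)$. We assume throughout that the \emph{self-joining}
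$$\Ga_\rho=\{(\rho_1(\ga),\dots,\rho_d(\ga)):\ga\in\Ga\}$$
is Zariski-dense in the real algebraic group $G=\PSL_2(\CC)^d$. Let $f_i:\La_\Ga\to\La_{\rho_i(\Ga)}$ be the $\rho_i$-equivariant homeomorphism \cite{Tu}, and put
$$\La_\rho=\{(f_1(\xi),\dots,f_d(\xi)):\xi\in\La_\Ga\}\subset\hat\CC^d.$$
A \emph{torus} is a product $T=C_1\times\dots\times C_d$ of circles in $\hat\CC$. Its volume and its length vector are
$$\Vol(T)=\prod_i2\pi\rad(C_i),\qquad \vv(T)=-(\log\rad(C_i))_{1\le i\le d}.$$
Tori in which some $C_i$ is a line have no length vector and are left out of all counts. Only finitely many of them will meet a given bounded set.

\begin{Def}[\cite{ELO}]\label{def:adm}
The torus $T$ is \emph{$\Ga_\rho$-admissible} if, for every $i$, the family $\rho_i(\Ga)C_i$ is locally finite and $f_i(C_1\cap\La_\Ga)=C_i\cap\La_{\rho_i(\Ga)}$. A \emph{$\Ga_\rho$-admissible torus packing} is a nonempty finite union $\cP$ of $\Ga_\rho$-orbits of admissible tori, such that no sequence of distinct tori of $\cP$ converges to a torus.
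\end{Def}

Fix $o\in\HH^3$, and let $\delta_{L^1}(\rho)$ be the abscissa of convergence of the series $\sum_{\ga}e^{-s\sum_i\dist(o,\rho_i(\ga)o)}$. Counting by volume gives the following statement.

\begin{thm}[\cite{ELO}]\label{thm:vol}
There is a locally finite Borel measure $\omega_\rho$ on $\La_\rho\cap\CC^d$ with the following property. Each $\Ga_\rho$-admissible torus packing $\cP$ has a constant $c_\cP>0$ such that
$$\lim_{s\to0}s^{\delta_{L^1}(\rho)}\,\#\{T\in\cP:\Vol(T)>s,\ T\cap E\ne\emptyset\}=c_\cP\,\omega_\rho(E\cap\La_\rho)$$
for every bounded measurable $E\subset\CC^d$ whose boundary lies in a proper real algebraic subvariety.
\end{thm}

\subsection*{Counting with respect to a linear form}
A linear form on $\RR^d$ which is positive on $(\RR_{\ge0})^d-\{0\}$ is of the form $\psi(t)=\sum a_it_i$ with all $a_i>0$. Let $\delta_\psi$ be the abscissa of convergence of $\sum_\ga e^{-s\sum_ia_i\dist(o,\rho_i(\ga)o)}$, and set
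$$N_R(\cP,\psi,E)=\#\{T\in\cP:\psi(\vv(T))<R,\ T\cap E\ne\emptyset\}.$$
The main theorem of \cite{ELO}, which we reprove in full, is the following.

\begin{thm}[\cite{ELO}]\label{thm:main}
For each such $\psi$ we have $0<\delta_\psi<\infty$, and there is a locally finite Borel measure $\omega_\psi$ on $\La_\rho\cap\CC^d$, depending only on $\Ga_\rho$ and $\psi$, with the following property. Each $\Ga_\rho$-admissible torus packing $\cP$ has a constant $c_{\cP,\psi}>0$ such that
$$\lim_{R\to\infty}e^{-\delta_\psi R}N_R(\cP,\psi,E)=c_{\cP,\psi}\,\omega_\psi(E\cap\La_\rho)$$
for every bounded measurable $E\subset\CC^d$ whose boundary lies in a proper real algebraic subvariety.
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item Theorem \ref{thm:vol} is the case $a_1=\dots=a_d=1$, in which $\Vol(T)=(2\pi)^de^{-\psi(\vv(T))}$.
\item The measure is $d\omega_\psi(z)=\prod_i(1+|z_i|^2)^{\delta_\psi a_i}\,d\nu(z)$, where $\nu$ is the Patterson-Sullivan measure of $\delta_\psi\psi$. It is the measure found in \cite{ELO}; see Remark \ref{rmk:unique}.
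\item We allow $\Ga$ to have torsion, and we never use the local finiteness of the individual families $\rho_i(\Ga)C_i$.
\item Our argument gives no error term. It does not treat the variant, discussed in a remark of \cite{ELO}, where $\psi$ is replaced by the Euclidean norm.
\end{enumerate}
\end{Rmk}

\subsection*{On the proof of Theorem \ref{thm:main}}
The proof in \cite{ELO}, the only one we know of for $d\ge2$, rests on higher rank local mixing with uniform Gaussian bounds \cite{CS} and on the equidistribution of translates of symmetric subgroup orbits \cite{ELO2}. For counting group elements by a linear form, mixing of a one-dimensional flow is known to suffice (\cite{Sa}, \cite{Ca}, \cite{BCZZ}, \cite{CZZZ}), and cosets of quasiconvex subgroups have been counted by coding \cite{BP}. We use none of these results.

We regard a torus as a point of $(\RR\mathrm P^3)^d$, and give it a height $h(T)$, the analogue of $\psi(\vv(T))$ for the spherical metric. Write $\delta=\delta_\psi$. The measures
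$$\mu_R(f)=e^{-\delta R}\sum_{T\in\cP}f(T,h(T)-R)$$
are exactly invariant under a natural action of $\Ga_\rho$ on $(\RR\mathrm P^3)^d\times\RR$. The theorem follows from two facts.
\begin{itemize}
\item There is a continuous function $\Phi\ge0$ of compact support, positive on $\La_\rho\times[0,1]$, such that $\mu_R(\Phi)$ does not depend on $R\ge0$ (Proposition \ref{prop:cons}).
\item An invariant measure on $\La_\rho\times\RR$ which grows at most like $e^{\delta t}$ is a multiple of $e^{\delta t}\,d\nu\,dt$ (Theorem \ref{thm:rigid}).
\end{itemize}
The first fact gives the growth bound. The second then identifies every limit of $\mu_R$ up to a scalar, and the first fixes the scalar. Apart from basic facts on Kleinian groups and real algebraic sets, we quote only Patterson's lemma on Dirichlet series and the Lebesgue-Besicovitch differentiation theorem.

Several of the ideas are borrowed. Identifying limits of counting measures by invariance, and finding the constant separately, is the scheme of Mirzakhani's count of simple closed geodesics \cite{Mi} (see also \cite{ES}), and of Feller's proof of the renewal theorem \cite[Ch.~XI]{Fe}. The conserved quantity $\mu_R(\Phi)$ is the total mass of a skinning measure in the sense of \cite{OS2} and \cite{PP}. Theorem \ref{thm:rigid} is an easy relative of the measure classifications of Burger \cite{Bu}, Roblin \cite{Ro} and, in higher rank, Choi and Kim \cite{CK}. It is easy because growth is assumed. Its proof is a form of the essential value argument used in \cite{Ro} and \cite{LO}. Lemma \ref{lem:nonar} takes the place of Benoist's non-arithmeticity theorem (\cite{Be}; see also \cite{OSa}). Section \ref{sec:adm} parallels the compactness statements of \cite[\S3]{ELO}, and the minimal dimension device in Section \ref{sec:null} is that of \cite[\S9]{ELO}.

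\subsection*{Organization}
\begin{itemize}
\item Section \ref{sec:pre} sets up the projective model and the measure $\nu$.
\item Section \ref{sec:adm} draws the consequences of admissibility.
\item Section \ref{sec:cons} constructs $\Phi$.
\item Section \ref{sec:inv} classifies the possible limits of $\mu_R$.
\item Section \ref{sec:main} proves the asymptotic formula when $\nu(\partial E)=0$.
\item Section \ref{sec:null} shows that algebraic boundaries are $\nu$-null.
\end{itemize}

\section{Self-joinings and Patterson-Sullivan measures}\label{sec:pre}

From now on we identify $\Ga$ with $\Ga_\rho$, fix $\psi$, and write $\La=\La_\rho$, $\delta=\delta_\psi$ and $\cF=\hat\CC^d$. The subscripts $1$ and $i$ refer to factors, and $n$ indexes sequences.

We use the following standard facts. The group $\Ga$ contains a free group of rank two and acts minimally on the infinite compact set $\La$. Its elements of infinite order are loxodromic in every factor. By convex-cocompactness there is $D>0$ such that each ray $[o,\xi_1)$, $\xi\in\La$, stays within distance $D$ of $\rho_1(\Ga)o$. Since the $f_i$ are injective, distinct points of $\La$ differ in every coordinate. Finally, the real Zariski closure of $\La$ in $\cF$ is invariant under $\Ga$, hence under $G$. So $\La$ is Zariski-dense in $\cF$.

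\subsection*{The projective model}
On $\RR\times\RR^3$ put
$$\langle(x,y),(x',y')\rangle=xx'-y\cdot y',\qquad\|(x,y)\|=\max(|x|,|y|).$$
The group $\PSL_2(\CC)\simeq\operatorname{SO}^\circ(1,3)$ acts linearly, and $\HH^3$ is the sheet of $\langle v,v\rangle=1$ through $o=(1,0)$. We identify $\hat\CC$ with the unit sphere of $\CC\times\RR=\RR^3$ by $z\mapsto(2z,|z|^2-1)/(|z|^2+1)$, and a point $\xi$ of the sphere with the null vector $(1,\xi)$. The compact $G$-space
$$\PP=(\RR\mathrm P^3)^d$$
then contains $\cF$ and $(\HH^3)^d$. We write $o$ also for $(o,\dots,o)$.

For $g\in G$ and points $p=([v_i])$, $q=([w_i])$ of $\PP$, define
$$\sigma(g,p)=\sum_ia_i\log\frac{\|g_iv_i\|}{\|v_i\|},\qquad B(p,q)=\sum_ia_i\log\frac{|\langle v_i,w_i\rangle|}{\|v_i\|\|w_i\|}.$$
The function $B:\PP\times\PP\to[-\infty,\infty)$ is continuous, symmetric and bounded above. For $\xi,\zeta\in\cF$, the number $B(\xi,\zeta)$ is finite exactly when $\xi_i\ne\zeta_i$ for all $i$. On $\La$ this means $\xi\ne\zeta$. The definitions give
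\begin{equation}\label{eq:coc}
\begin{aligned}
\sigma(gg',p)&=\sigma(g,g'p)+\sigma(g',p),\\
B(gp,gq)&=B(p,q)-\sigma(g,p)-\sigma(g,q).
\end{aligned}
\end{equation}
Put $|g|=\sigma(g,o)=\sum a_i\log\cosh\dist(o,g_io)$, so that $|g^{-1}|=|g|$. The operator norm of $g_i$ is $O(\|g_io\|)$, and $B(o,\cdot)=0$ on $\cF$. Hence, for $p\in\PP$ and $\zeta\in\cF$,
\begin{equation}\label{eq:norm}
\bigl|\sigma(g,p)\bigr|\le|g|+O(1),\qquad\sigma(g^{-1},\zeta)=-|g|-B(g^{-1}o,g^{-1}\zeta).
\end{equation}

\begin{lem}\label{lem:conv}
Every sequence $\ga_n\to\infty$ in $\Ga$ has a subsequence along which $\ga_no\to\xi$ and $\ga_n^{-1}o\to\eta$, with $\xi,\eta\in\La$. We then write $\ga_n\to(\xi,\eta)$. If moreover $p_n\to p$ in $\PP$ and $B(p,\eta)>-\infty$, then
$$\ga_np_n\to\xi\quad\text{and}\quad\sigma(\ga_n,p_n)-|\ga_n|\to B(p,\eta).$$
\end{lem}

\begin{proof}
Each $\rho_i$ is faithful and discrete, so we can pass to a subsequence with limits $\xi,\eta\in\cF$. The translation $\tau_r$ by $r$ along an axis through $o$, from $e^-$ to $e^+$, satisfies $\tau_rv/\cosh r\to\langle v,e^-\rangle e^+$ as $r\to\infty$. By the Cartan decomposition,
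$$\frac{\rho_i(\ga_n)v}{\|\rho_i(\ga_n)o\|}\longrightarrow\langle v,\eta_i\rangle\,\xi_i$$
locally uniformly in $v$. This gives the last assertion. Applying it to a point $\zeta\in\La$ with $\zeta_i\ne\eta_i$ for all $i$, we get $\xi=\lim\ga_n\zeta\in\La$. By symmetry $\eta\in\La$.
\end{proof}

\subsection*{Magnifying the limit set}
Distances in $\La$ will be spherical distances between first coordinates. Let $U(\xi,r)$ be the closed ball in $\La$ with centre $\xi$ and radius $2\arctan e^{-r}$. For $r\ge0$, choose $\ga(\xi,r)\in\Ga$ such that $\rho_1(\ga(\xi,r))o$ is within $D$ of the point of $[o,\xi_1)$ at distance $r$ from $o$.

\begin{lem}\label{lem:zoom}
The following hold uniformly in $\xi\in\La$ and $r\ge0$, with $\ga=\ga(\xi,r)$.
\begin{enumerate}
\item For $\zeta\in U(\xi,r)$, we have $B(\ga^{-1}o,\ga^{-1}\zeta)=O(1)$ and $\sigma(\ga^{-1},\zeta)=-|\ga|+O(1)$.
\item The set $\ga^{-1}U(\xi,r)$ contains a ball of fixed radius about $\ga^{-1}\xi$. For $k\ge0$, the set $\La-\ga^{-1}U(\xi,r-k)$ has diameter $O(e^{-k})$.
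\item We have $|\ga(\xi,r')|=|\ga|+O(1)$ if $|r-r'|\le1$, and $|\ga|\to\infty$ as $r\to\infty$. Every $R\ge0$ equals $|\ga(\xi,r')|+O(1)$ for some $r'\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotate the first sphere so that $\xi_1=0$. Then $U(\xi,r)=\{\zeta\in\La:|\zeta_1|\le e^{-r}\}$, and $\rho_1(\ga)^{-1}$ is the map $z\mapsto e^rz$ followed by an element $\beta$ of the compact set $\{\beta:\dist(o,\beta o)\le D\}$. This gives (2).

In the first factor, $\ga^{-1}o$ lies on $\beta[o,\infty)$ and $\ga^{-1}\zeta$ lies in $\beta\{|z|\le1\}$. So these two points stay uniformly apart in $\HH^3\cup\hat\CC$. Suppose that $B(\ga^{-1}o,\ga^{-1}\zeta)\to-\infty$ along some sequence of choices of $\xi,r,\zeta$. Then $\ga\to\infty$. By Lemma \ref{lem:conv}, along a subsequence $\ga^{-1}o$ and $\ga^{-1}\zeta$ converge to points of $\La$. These points are distinct, so $B$ is finite at the limit, a contradiction. Together with \eqref{eq:norm}, this proves (1).

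For (3), the elements $\ga(\xi,0)$ and $g=\ga(\xi,r')^{-1}\ga$ lie in a fixed finite set, and $|\ga(\xi,r')|-|\ga|=\sigma(g,\ga^{-1}o)$. Also $|\ga|\ge a_1r-O(1)$. The last claim follows from these bounds.
\end{proof}

\subsection*{The Patterson-Sullivan measure}
The number $\delta$ is the abscissa of convergence of $\sum e^{-s|\ga|}$. It is at most $\delta_\Ga/a_1$. It is positive because $\Ga$ contains a free group of rank two, on which $|\cdot|$ is bounded by a multiple of word length.

We recall the classical construction (\cite{Pa}, \cite{Qu}). Patterson's lemma \cite[Lemma 3.1]{Pa} provides a nondecreasing function $\varphi>0$ such that $\sum\varphi(|\ga|)e^{-s|\ga|}$ converges for $s>\delta$ and diverges for $s=\delta$, and such that $\varphi(t+t')/\varphi(t)\to1$ as $t\to\infty$, uniformly for bounded $t'$. Give each $\ga o$ the mass $\varphi(|\ga|)e^{-s|\ga|}$, normalize the total mass to $1$, and take a weak limit $\nu$ along a sequence $s\downarrow\delta$. By divergence and Lemma \ref{lem:conv}, $\nu$ is carried by $\La$. Since $|g\ga|=|\ga|+\sigma(g,\ga o)$, it satisfies
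\begin{equation}\label{eq:conf}
\nu(gA)=\int_Ae^{-\delta\sigma(g,\zeta)}\,d\nu(\zeta)\qquad(g\in\Ga,\ A\subset\La\text{ Borel}).
\end{equation}
By minimality its support is $\La$, so balls of a fixed radius have measure bounded below. Apply \eqref{eq:conf} with $g=\ga(\xi,r)^{-1}$ and $A=U(\xi,r)$. Parts (1) and (2) of Lemma \ref{lem:zoom} give Sullivan's shadow estimate \cite{Su}:
\begin{equation}\label{eq:shadow}
\nu(U(\xi,r))\asymp e^{-\delta|\ga(\xi,r)|}\qquad(\xi\in\La,\ r\ge0).
\end{equation}
In particular $\nu$ has no atoms.

\subsection*{Differentiation}
The first coordinate embeds $\La$ in $\RR^3$, and the sets $U(\xi,r)$ are traces of closed Euclidean balls centred at $\xi_1$. So the Lebesgue-Besicovitch theorem for Radon measures on $\RR^3$ \cite[\S\S1.6--1.7]{EG} gives the following.
\begin{enumerate}
\item[(D1)] If a finite Borel measure $\nu'$ on $\La$ satisfies $\nu'(U)\le C\nu(U)$ for all $U=U(\xi,r)$ with $\xi\in\La$ and $r\ge0$, then $\nu'\le C\nu$.
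\item[(D2)] If $f$ is a bounded Borel function on $\La$, then for $\nu$-a.e.\ $\xi$ the $\nu$-average of $|f-f(\xi)|$ over $U(\xi,r)$ tends to $0$ as $r\to\infty$.
\end{enumerate}

\begin{lem}\label{lem:fatou}
Let $f$ be a bounded Borel function on $\La$. For $\nu$-a.e.\ $\xi$, the elements $\ga_n=\ga(\xi,n)$ satisfy
$$\int_\La|f(\ga_n\zeta)-f(\xi)|\,d\nu(\zeta)\to0.$$
\end{lem}

\begin{proof}
Take $\xi$ as in (D2), fix $k$, and let $U=U(\xi,n-k)$ for $n\ge k$. By \eqref{eq:conf} and \eqref{eq:norm}, the integral over $\ga_n^{-1}U$ is $O\bigl(e^{\delta|\ga_n|}\int_U|f-f(\xi)|\,d\nu\bigr)$. This tends to $0$, because $e^{\delta|\ga_n|}\ll_k\nu(U)^{-1}$ by \eqref{eq:shadow} and Lemma \ref{lem:zoom}(3). The rest of $\La$ has diameter $O(e^{-k})$. As $\nu$ has no atoms, its measure tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{proof}

\section{Admissible torus packings}\label{sec:adm}

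\subsection*{Tori as points of $\PP$}
A circle is the set $\{\zeta\in\hat\CC:\langle w,\zeta\rangle=0\}$ for a vector $w$ with $\langle w,w\rangle=-1$, unique up to sign. As a circle in $\RR^3$ it has radius $1/\|w\|\le1$. We identify a torus $T$ with the point $([w_i])$ of $\PP$, and define its \emph{height} by
$$h(T)=\sum_ia_i\log\|w_i\|=-\tfrac12B(T,T)\ge0.$$
Then $h(gT)=h(T)+\sigma(g,T)$. If tori $T_n$ converge in $\PP$ to $\xi\in\cF$, then $h(T_n)\to\infty$. Moreover the sets $T_n$ shrink to $\xi$, because $\xi_i$ is the only point of $\hat\CC$ orthogonal to $\xi_i$.

For $w=(x,y,y')\in\RR\times\CC\times\RR$, the equation of the circle in the plane is
$$(x-y')|z|^2-2\Re(\bar yz)+x+y'=0.$$
Its radius is $1/|x-y'|=1/|\langle w,\infty\rangle|$. Writing $\infty$ also for $(\infty,\dots,\infty)$, we obtain
\begin{equation}\label{eq:radius}
\psi(\vv(T))=h(T)+B(T,\infty),\qquad B(z,\infty)=\sum_ia_i\log\frac2{1+|z_i|^2},
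\end{equation}
for $z\in\CC^d$ and for tori with finite radii.

\subsection*{Consequences of admissibility}
Fix an admissible packing $\cP$. Implied constants may now depend on $\cP$. The condition on the $f_i$ in Definition \ref{def:adm} says that if $\zeta\in\La$ has $\zeta_i\in C_i$ for one $i$, then it does so for all $i$. Thus
\begin{equation}\label{eq:adm}
B(T,\zeta)>-\infty\qquad\text{for all }T\in\cP\text{ and }\zeta\in\La-T.
\end{equation}
Let $\Ga_T$ be the stabilizer of $T$ in $\Ga$. The closed set
$$\cD_T=\{p\in\PP:\sigma(g,p)\ge-1\text{ for all }g\in\Ga_T\}$$
plays the role of a Dirichlet domain for $\Ga_T$.

\begin{lem}\label{lem:dir}
For each $T\in\cP$, the function $B(T,\cdot)$ is bounded on $\cD_T\cap\La$.
\end{lem}

\begin{proof}
By \eqref{eq:adm} and compactness, it suffices to show that no $\xi\in T\cap\La$ lies in $\cD_T$. Pass to a subsequence of $\ga_n=\ga(\xi,n)$ with $\ga_n\to(\xi,\eta)$ and $\ga_n^{-1}\xi\to\zeta$. By Lemma \ref{lem:zoom}(1), $\zeta_i\ne\eta_i$ for all $i$. Pick a point $\xi'$ on $T$ with $\xi'_i\ne\xi_i$ for all $i$. Then $\ga_n^{-1}\xi'\to\eta$ by Lemma \ref{lem:conv}. Hence the circles of $\ga_n^{-1}T$ have spherical diameters bounded below, and a subsequence of $\ga_n^{-1}T$ converges to a torus. By Definition \ref{def:adm}, $\ga_n^{-1}T$ is constant along a further subsequence. If $\ga$ is its first term, then $\ga\ga_n^{-1}\in\Ga_T$, and $\sigma(\ga\ga_n^{-1},\xi)=-|\ga_n|+O_\ga(1)\to-\infty$.
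\end{proof}

\begin{prop}\label{prop:acc}
Every sequence of distinct tori of $\cP$ has a subsequence converging in $\PP$ to a point of $\La$. Consequently $X=\cP\cup\La$ is compact, the points of $\cP$ are isolated in $X$, and $\{T\in\cP:h(T)\le R\}$ is finite for each $R$.
\end{prop}

\begin{proof}
We may assume that the sequence is $\ga_nT$ for a fixed $T$, that $\ga_n$ minimizes $|\cdot|$ on $\ga_n\Ga_T$, and that $\ga_n\to(\xi,\eta)$. For $g\in\Ga_T$ we have $\sigma(g,\ga_n^{-1}o)=|\ga_ng^{-1}|-|\ga_n|\ge0$. So $\eta\in\cD_T\cap\La$, and $B(T,\eta)>-\infty$ by Lemma \ref{lem:dir}. Lemma \ref{lem:conv} now gives $\ga_nT\to\xi$.
\end{proof}

\section{Counting measures and a conservation law}\label{sec:cons}

Let $\Ga$ act on $\PP\times\RR$ by $\ga(p,t)=(\ga p,t+\sigma(\ga,p))$. This action commutes with translation in $t$, and it permutes the points $(T,h(T))$, $T\in\cP$. Therefore the Radon measures
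$$\mu_R(f)=e^{-\delta R}\sum_{T\in\cP}f(T,h(T)-R)$$
are $\Ga$-invariant. The goal of this section is the following.

\begin{prop}\label{prop:cons}
There are a function $\Phi\in C_c(\PP\times\RR)$, nonnegative and positive on $\La\times[0,1]$, and a number $0<\kappa<\infty$, such that $\mu_R(\Phi)=\kappa$ for all $R\ge0$. Moreover,
\begin{equation}\label{eq:growth}
\mu_R(\PP\times(-\infty,t])\ll e^{\delta t}\qquad\text{uniformly in }R\ge0\text{ and }t\in\RR.
\end{equation}
\end{prop}

\subsection*{A proper action}
Let $Y$ be the set of $(p,\zeta,t)\in\PP\times\La\times\RR$ with $B(p,\zeta)>-\infty$, with the action
$$\ga(p,\zeta,t)=(\ga p,\ga\zeta,t+\sigma(\ga,\zeta)).$$
Every compact subset of $Y$ lies in one of the compact sets $Y_L=\{B(p,\zeta)\ge-L,\ |t|\le L\}$.

\begin{lem}\label{lem:proper}
For each $L$, only finitely many $\ga\in\Ga$ satisfy $\ga Y_L\cap Y_L\ne\emptyset$.
\end{lem}

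\begin{proof}
Otherwise there are $\ga_n\to(\xi,\eta)$ and $(p_n,\zeta_n,t_n)\to(p,\zeta,t)$ in $Y_L$ whose images under $\ga_n$ lie in $Y_L$. Then $\sigma(\ga_n,\zeta_n)$ is bounded, and by \eqref{eq:coc} so is $\sigma(\ga_n,p_n)$. Lemma \ref{lem:conv} forces $B(\zeta,\eta)=B(p,\eta)=-\infty$. The first gives $\zeta=\eta$, and then the second contradicts $B(p,\zeta)\ge-L$.
\end{proof}

Let $\Omega=\{(T,\zeta)\in\cP\times\La:\zeta\notin T\}$. By \eqref{eq:adm}, the function $b(T,\zeta)=h(T)+B(T,\zeta)$ is finite on $\Omega$, and by \eqref{eq:coc},
\begin{equation}\label{eq:b}
b(\ga T,\ga\zeta)=b(T,\zeta)-\sigma(\ga,\zeta).
\end{equation}
Hence for each $R$ the map
$$y_R:\Omega\to Y,\qquad y_R(T,\zeta)=(T,\zeta,R-b(T,\zeta))$$
is $\Ga$-equivariant. By \eqref{eq:conf} and \eqref{eq:b}, the measure
$$\int_\Omega f\,d\lambda=\sum_{T\in\cP}\int_{\La-T}f(T,\zeta)\,e^{-\delta b(T,\zeta)}\,d\nu(\zeta)$$
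is $\Ga$-invariant. It is nonzero, since $\nu$ has support $\La$ and $\La$ lies in no torus. When $d=1$, one may picture $y_R(T,\zeta)$ as the normal to the plane over $T$ which points to $\zeta$, moved forward by a distance proportional to $R$.

\begin{lem}\label{lem:cocpt}
There is $L$ such that $y_R(\Omega)\subset\Ga Y_L$ for all $R\ge0$.
\end{lem}

\begin{proof}
Let $(T,\zeta)\in\Omega$. By equivariance we may take $T$ from a fixed finite set of orbit representatives. As $b(T,\cdot)$ is bounded above, we may also move $\zeta$ by $\Ga_T$ so that $b(T,\zeta)$ is within $1$ of its supremum over $\Ga_T\zeta$. Then $\zeta\in\cD_T$ by \eqref{eq:b}. By Lemma \ref{lem:dir}, both $B(T,\zeta)$ and $b(T,\zeta)$ are $O(1)$.

By Lemma \ref{lem:zoom}, there is $\ga\in\Ga$ with $|\ga|=R+O(1)$ and $\sigma(\ga^{-1},\zeta)=-|\ga|+O(1)$. The last coordinate of $\ga^{-1}y_R(T,\zeta)$ is then $O(1)$. Since $\sigma(\ga^{-1},T)\le|\ga|+O(1)$, we also have
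\[B(\ga^{-1}T,\ga^{-1}\zeta)=B(T,\zeta)-\sigma(\ga^{-1},T)-\sigma(\ga^{-1},\zeta)\ge-O(1).\qedhere\]
\end{proof}

\subsection*{Proof of Proposition \ref{prop:cons}}
Take $L$ as in Lemma \ref{lem:cocpt}. For distinct $\zeta',\zeta''\in\La$, the function $\max(B(\cdot,\zeta'),B(\cdot,\zeta''))$ is finite and continuous on $\La$. So, after enlarging $L$, each $\xi\in\La$ admits $\zeta\in\La$ with $|B(\xi,\zeta)|\le L-1$.

Choose a nonnegative $\chi_0\in C_c(Y)$ equal to $1$ on $Y_L$. The sum $\sum_\ga\chi_0\circ\ga$ is locally finite by Lemma \ref{lem:proper}. Hence
$$\chi=\frac{\chi_0}{\max\bigl(1,\sum_\ga\chi_0\circ\ga\bigr)}$$
belongs to $C_c(Y)$, is positive on $Y_L$, and satisfies $\sum_\ga\chi\circ\ga=1$ on $\Ga Y_L$. Define
$$\Phi(p,t)=\int_\La\chi\bigl(p,\zeta,-t-B(p,\zeta)\bigr)\,e^{-\delta(t+B(p,\zeta))}\,d\nu(\zeta),$$
the integrand being $0$ where $B(p,\zeta)=-\infty$. The integrand is continuous and compactly supported in $(p,\zeta,t)$, so $\Phi\in C_c(\PP\times\RR)$. For $(p,t)\in\La\times[0,1]$ it is positive at some $\zeta\in\La$, by the choice of $L$. Thus $\Phi(p,t)>0$ there.

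Substituting $(p,t)=(T,h(T)-R)$ and summing over $T$ gives
$$\mu_R(\Phi)=\int_\Omega\chi(y_R)\,d\lambda.$$
For $R\ge0$, Lemma \ref{lem:cocpt} gives $\sum_\ga\chi(\ga y_0)=\sum_\ga\chi(\ga^{-1}y_R)=1$ on $\Omega$. Since $\lambda$ is invariant and the maps $y_R$ are equivariant,
$$\int\chi(y_R)\,d\lambda=\sum_\ga\int\chi(y_R)\chi(\ga y_0)\,d\lambda=\sum_\ga\int\chi(\ga^{-1}y_R)\chi(y_0)\,d\lambda=\int\chi(y_0)\,d\lambda.$$
So $\mu_R(\Phi)=\mu_0(\Phi)=:\kappa$, which is finite because $\mu_0$ is Radon. Each integral $\int\chi(\ga y_0)\,d\lambda$ equals $\kappa$, and these integrals sum to $\lambda(\Omega)>0$. Hence $\kappa>0$.

Finally, $\Phi$ is bounded below by a positive constant on $V\times[0,1]$, for some neighbourhood $V$ of $\La$. By Proposition \ref{prop:acc}, $V$ contains all but finitely many tori of $\cP$. Therefore $\#\{T\in\cP:R\le h(T)\le R+1\}\ll e^{\delta R}$ for $R\ge0$. Since $h\ge0$, summing gives $\#\{T\in\cP:h(T)\le R\}\ll e^{\delta R}$ for all real $R$. This is \eqref{eq:growth}.\qed

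\section{Invariant measures on \texorpdfstring{$\La\times\RR$}{Lambda x R}}\label{sec:inv}

By \eqref{eq:conf}, the measure
$$dm(\zeta,t)=e^{\delta t}\,d\nu(\zeta)\,dt$$
on $\La\times\RR$ is $\Ga$-invariant. In this section we prove the following.

\begin{thm}\label{thm:rigid}
Let $m'$ be a $\Ga$-invariant Borel measure on $\La\times\RR$ such that $m'(\La\times(-\infty,t])\ll e^{\delta t}$ for all $t\in\RR$. Then $m'=cm$ for some $c\ge0$.
\end{thm}

\subsection*{Non-arithmeticity and ergodicity}

\begin{lem}\label{lem:nonar}
For distinct $\eta,\eta'\in\La$, the function $u=B(\cdot,\eta')-B(\cdot,\eta)$ is not locally constant on $\La-\{\eta,\eta'\}$.
\end{lem}

\begin{proof}
Choose $g\in\Ga$ of infinite order whose attracting fixed point in $\La$ is neither $\eta$ nor $\eta'$. In each factor take a M\"obius coordinate in which $\rho_i(g)z_i=\alpha_iz_i$ with $0<|\alpha_i|<1$. Up to a constant, $u(z)=\sum2a_i\log|M_i(z_i)|$, where $M_i$ is a M\"obius map with zero $\eta_i'$ and pole $\eta_i$. Hence
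$$u(z)=u(0)+\Re\sum_ic_iz_i+O(|z|^2),\qquad c_i=2a_i\frac{M_i'(0)}{M_i(0)}\ne0.$$
Let $\alpha=\max|\alpha_i|$, and let $\theta\in\CC^d$ be a limit point of the vectors $((\alpha_i/\alpha)^n)_i$. Then $\theta\ne0$.

Suppose that $u$ is constant on $\La$ near $0$. If $z\in\La$ is not the repelling fixed point of $g$, then $z\in\CC^d$ and $u(g^nz)=u(0)$ for large $n$. Dividing the expansion at $g^nz$ by $\alpha^n$ and passing to the limit gives $\Re\sum c_i\theta_iz_i=0$. So all of $\La$ but one point lies in a real hyperplane. This contradicts the Zariski density of $\La$.
\end{proof}

\begin{prop}\label{prop:erg}
The action of $\Ga$ on $(\La\times\RR,m)$ is ergodic.
\end{prop}

\begin{proof}
Let $F$ be a bounded Borel function which is invariant $m$-a.e. After a change on a null set, it is invariant everywhere. The averages $\e^{-1}\int_0^\e F(\zeta,t+s)\,ds$ are invariant and converge to $F$ a.e.\ as $\e\to0$. So we may assume that $F$ is uniformly Lipschitz in $t$.

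For a.e.\ $\xi$, Lemma \ref{lem:fatou} applies to $F(\cdot,t)$ for all rational $t$. Fix such a $\xi$. Pass to a subsequence of $\ga_n=\ga(\xi,n)$ along which $\ga_n\to(\xi,\eta)$ and $F(\ga_n\zeta,t)\to F(\xi,t)$ for all rational $t$ and all $\zeta$ in a conull set $\La'$. We may take $\La'$ to be $\Ga$-invariant and disjoint from $\Ga\eta$. By the Lipschitz bound,
\begin{equation}\label{eq:lim}
F(\ga_n\zeta,t_n)\to F(\xi,t)\qquad\text{whenever }\zeta\in\La'\text{ and }t_n\to t.
\end{equation}

Choose $g\in\Ga$ with $\eta':=g^{-1}\eta\ne\eta$, and let $\zeta\in\La'$. Invariance under $\ga_ng\ga_n^{-1}$ gives
$$F(\ga_n\zeta,t)=F(\ga_ng\zeta,t+s_n),\qquad s_n=\sigma(\ga_n,g\zeta)+\sigma(g,\zeta)-\sigma(\ga_n,\zeta).$$
By Lemma \ref{lem:conv} and \eqref{eq:coc},
$$s_n\to B(g\zeta,\eta)+\sigma(g,\zeta)-B(\zeta,\eta)=u(\zeta)-\sigma(g,\eta'),$$
with $u$ as in Lemma \ref{lem:nonar}. By \eqref{eq:lim}, this limit is a period of $F(\xi,\cdot)$. The periods form a closed subgroup of $\RR$, and $\La'$ is dense in $\La$. So $u(\zeta)-\sigma(g,\eta')$ is a period for every $\zeta\in\La-\{\eta,\eta'\}$. By Lemma \ref{lem:nonar} the subgroup is not discrete, and therefore $F(\xi,\cdot)$ is constant.

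Thus $F(\zeta,t)=f(\zeta)$ a.e., where $f\circ\ga=f$ a.e.\ for each $\ga\in\Ga$. Lemma \ref{lem:fatou} now gives $\int|f-f(\xi)|\,d\nu=0$ for a.e.\ $\xi$, so $F$ is constant a.e.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rigid}}
Let $U=U(\xi,r)$ and $\ga=\ga(\xi,r)$. By Lemma \ref{lem:zoom}(1), $\ga^{-1}$ maps $U\times(-\infty,t]$ into $\La\times(-\infty,t-|\ga|+O(1)]$. By invariance and \eqref{eq:shadow},
$$m'(U\times(-\infty,t])\ll e^{\delta t-\delta|\ga|}\ll e^{\delta t}\nu(U).$$
By (D1), the bound $m'(A\times(-\infty,t])\ll e^{\delta t}\nu(A)$ holds for every Borel set $A\subset\La$.

Let $m'_\e$ be the average of the translates of $m'$ by $s\in[0,\e]$. It is $\Ga$-invariant. For an interval $I$ of length $|I|\le1$,
$$m'_\e(A\times I)\le\frac{|I|}\e\,m'(A\times(-\infty,\sup I])\ll\frac1\e\,m(A\times I).$$
So $m'_\e$ has a bounded density with respect to $m$. This density is invariant, hence constant by Proposition \ref{prop:erg}. Letting $\e\to0$ finishes the proof.\qed

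\begin{Rmk}\label{rmk:unique}
If $\nu'$ is a probability measure on $\La$ satisfying \eqref{eq:conf}, then Theorem \ref{thm:rigid} applies to $e^{\delta t}\,d\nu'\,dt$ and gives $\nu'=\nu$. In terms of the vector-valued Busemann map $\beta$ of \cite{ELO}, we have $\sigma(g^{-1},\zeta)=\psi(\beta_\zeta(go,o))$. So $\nu$ is the unique $(\Ga_\rho,\delta\psi)$-Patterson-Sullivan measure, and
$$d\omega_\psi(z):=\prod_i(1+|z_i|^2)^{\delta a_i}\,d\nu(z)\qquad(z\in\La\cap\CC^d)$$
is the measure defined in \cite[\S6]{ELO}. It is locally finite and depends only on $\Ga_\rho$ and $\psi$.
\end{Rmk}

\section{Proof of the main counting theorem}\label{sec:main}

All the measures $\mu_R$, as well as $m$, live on $X\times\RR$, where $X=\cP\cup\La$. With $\Phi$ and $\kappa$ as in Proposition \ref{prop:cons}, put $c=\kappa/m(\Phi)\in(0,\infty)$.

\begin{thm}\label{thm:equi}
As $R\to\infty$, we have $\mu_R(f)\to c\,m(f)$ for all $f\in C_c(X\times\RR)$.
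\end{thm}

\begin{proof}
By \eqref{eq:growth}, every sequence $R_n\to\infty$ has a subsequence along which $\mu_{R_n}$ converges vaguely. The limit $m'$ is $\Ga$-invariant and satisfies the same growth bound. For $T\in\cP$, the open set $\{T\}\times\RR$ has $\mu_R$-measure $e^{-\delta R}$, so $m'$ is carried by $\La\times\RR$. By Theorem \ref{thm:rigid}, $m'$ is a multiple of $m$. Since $m'(\Phi)=\kappa$, the multiple is $c$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:null} below, we have $\nu(\partial E)=0$. Apart from boundedness, this is all that we use about $E$.

Let $\cP_E$ be the set of tori of $\cP$ which meet $E$ and have finite radii, and let $X_E=\cP_E\cup(\La\cap\overline E)$. Tori converging to $\xi\in\La$ shrink to $\xi$. So if they all meet $E$, then $\xi\in\overline E\subset\CC^d$ and their radii are eventually finite. If $\xi$ is an interior point of $E$, they eventually belong to $\cP_E$. With Proposition \ref{prop:acc}, this shows that $X_E$ is compact and that its boundary in $X$ lies in $\La\cap\partial E$.

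The function $B(\cdot,\infty)$ is finite and continuous on $X_E$. Hence $t$ is bounded above on the set
$$W=\{(p,t)\in X_E\times\RR:t+B(p,\infty)<0\}.$$
The boundary of $W$ lies in the union of $(\La\cap\partial E)\times\RR$ and a graph, so it is $m$-null. By \eqref{eq:radius},
$$e^{-\delta R}N_R(\cP,\psi,E)=\mu_R(W).$$
Theorem \ref{thm:equi} gives $\mu_R(W\cap\{t\ge-t_0\})\to c\,m(W\cap\{t\ge-t_0\})$ for each $t_0$. By \eqref{eq:growth}, the rest of $W$ has $\mu_R$-measure $O(e^{-\delta t_0})$, uniformly in $R$. Therefore
$$\mu_R(W)\to c\,m(W)=\frac c\delta\int_{\La\cap\overline E}e^{-\delta B(z,\infty)}\,d\nu(z)=\frac c\delta\,2^{-\delta\sum a_i}\,\omega_\psi(E\cap\La),$$
where the last step uses \eqref{eq:radius} and $\nu(\partial E)=0$. This is the theorem, with $c_{\cP,\psi}=c\,\delta^{-1}2^{-\delta\sum a_i}$.\qed

\section{Algebraic subsets are null}\label{sec:null}

Under stereographic projection, a proper real algebraic subvariety of $\CC^d$ is contained in a proper real algebraic subset of $\cF$. It therefore remains to prove the following.

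\begin{prop}\label{prop:null}
Every proper real algebraic subset of $\cF$ is $\nu$-null.
\end{prop}

\begin{proof}
Suppose not, and let $S$ be an irreducible one of positive measure and least dimension. Two distinct $\Ga$-translates of $S$ meet in an algebraic set of smaller dimension, which is null. So at most one translate has measure greater than $1/2$. Lemma \ref{lem:fatou}, applied to the indicator function of $S$ at a typical point of $S\cap\La$, gives elements $\ga_n$ with $\nu(\ga_n^{-1}S)\to1$. Hence the sets $\ga_n^{-1}S$ eventually coincide with one translate $S'$, and $\nu(S')=1$. Being closed, $S'$ contains the support $\La$ of $\nu$. This contradicts the Zariski density of $\La$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A. Baumgartner and M. Pollicott, \emph{Orbital counting in conjugacy classes}, arXiv:2605.06381.

\bibitem{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires (II)}, Adv. Stud. Pure Math. 26 (2000), 33--48.

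\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718.

\bibitem{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.

\bibitem{CZZZ} R. Canary, T. Zhang, F. Zhu and A. Zimmer, \emph{Orbital counting for relatively Anosov groups}, arXiv:2607.25773.

\bibitem{Ca} S. Cantrell, \emph{Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics}, arXiv:2210.11558.

\bibitem{CK} I. Choi and D. M. Kim, \emph{Classification of horospherical invariant measures in higher rank: The Full Story}, arXiv:2601.22668.

\bibitem{CS} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Ed} S. Edwards, \emph{Counting circles in Kleinian circle packings}, arXiv:2611.16328.

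\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023), 513--573.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Torus counting and self-joinings of Kleinian groups}, J. reine angew. Math. 807 (2024), 151--185; arXiv:2210.10229.

\bibitem{ES} V. Erlandsson and J. Souto, \emph{Counting curves in hyperbolic surfaces}, Geom. Funct. Anal. 26 (2016), 729--777.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications, Vol. II}, 2nd ed., Wiley, 1971.

\bibitem{KL} A. Kontorovich and C. Lutsko, \emph{Effective counting in sphere packings}, arXiv:2205.13004.

\bibitem{KO} A. Kontorovich and H. Oh, \emph{Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. 24 (2011), 603--648.

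\bibitem{La} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

\bibitem{LO} M. Lee and H. Oh, \emph{Invariant measures for horospherical actions and Anosov groups}, arXiv:2008.05296.

\bibitem{Mi} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.

\bibitem{OSa} H. Oh and P. Sarkar, \emph{A dynamical proof of non-arithmeticity of Jordan spectra}, arXiv:2606.11528.

\bibitem{OS} H. Oh and N. Shah, \emph{The asymptotic distribution of circles in the orbits of Kleinian groups}, Invent. Math. 187 (2012), 1--35.

\bibitem{OS2} H. Oh and N. Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. 26 (2013), 511--562.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems 37 (2017), 900--938.

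\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{PU} M. Pollicott and M. Urba\'nski, \emph{Asymptotic counting in conformal dynamical systems}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem{Qu} J.-F. Quint, \emph{Mesures de Patterson-Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Sa} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014), 443--488.

\bibitem{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Tu} P. Tukia, \emph{On isomorphisms of geometrically finite M\"obius groups}, Publ. Math. IH\'ES 61 (1985), 171--214.

\end{thebibliography}

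\end{document}
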